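\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\para}[1]{\medbreak\noindent{\bf #1.}\enspace}
\newenvironment{claim}[1]{\medbreak{\bf #1.}\enspace\slshape}{\par\medbreak}
\newenvironment{say}[1]{\medbreak{\bf #1.}\enspace}{\par\medbreak}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pot}{Pot}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf Sections of semistable sheaves on homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{1. Introduction}

This paper is about the number of independent sections of a semistable
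sheaf of given rank and slope on a complex projective variety $X$.
On a curve this is the subject of Clifford's theorem. In higher dimension
one has the estimate of Le Potier and Simpson, whose lower order terms
grow with the rank. One would like to know whether these terms are really
needed, or whether no sheaf has more sections, per unit rank, than the best
line bundle of the same slope. We shall prove the latter for every flag
variety $G/P$ and every polarisation, and for every abelian variety up to
an exponentially small error. We then use these bounds to show how far
determinantal equations can reach among the secant varieties of $X$.

Let $X=G/P$, where $G$ is semisimple and simply connected and $P$ is a
proper parabolic subgroup. Classes in $\Pic(X)_\RR$ are weights of $G$,
and a nef line bundle $L_\lambda$ has $D(\lambda)$ independent sections,
where
\[
D(\nu)=\prod_{\alpha>0}\frac{\ip{\nu+\rho}{\alpha^\vee}}{\ip{\rho}{\alpha^\vee}}
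\]
is Weyl's dimension polynomial. By a `degree' we mean a linear function
$\deg$ on $\Pic(X)_\RR$ which is positive on non-zero nef classes, for
example $\deg\nu=\nu\cdot H^{\dim X-1}$ with $H$ ample. The `slope' of a
torsion-free sheaf $F$ is $\deg c_1(F)/\rk F$. Our first result is as
follows.

\begin{claim}{Theorem 1}
Let $X=G/P$, fix a degree and a real number $\mu\geq0$, and let $\lambda$
be the unique point at which $D$ is largest among real nef classes of degree
at most $\mu$. If $F$ is a torsion-free sheaf of rank $r>0$, all of whose
non-zero subsheaves have slope at most $\mu$, then
\[
h^0(F)\leq r\,D(\lambda).
\]
Equality holds if and only if $\lambda$ is integral and
$F\cong L_\lambda^{\oplus r}$.
\end{claim}

When $X$ has Picard number one, as do Grassmannians, spinor varieties and
quadrics of dimension at least three, $\lambda$ is just the class of degree
$\mu$. The bound is then attained, in every rank, at the slope of each nef
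line bundle. On any $G/P$, each nef line bundle is extremal for a suitable
degree (see 2.4).

Now let $X=\CC^n/\Gamma$ be an abelian variety with an ample line bundle
$L$. Let $m$ be the least value of the Hermitian form of $L$ on non-zero
periods, put $c=\pi m/4$, and for $t\geq0$ put
\[
E(t)=h^0(L)\left(\int_0^c\frac{u^{n-1}}{(n-1)!}\,e^{-tu}\,du\right)^{-1}.
\]
This is an increasing function, and $E(t)=t^nh^0(L)+O(t^{2n-1}e^{-ct})$ as
$t\to\infty$.

\begin{claim}{Theorem 2}
Let $F$ be a torsion-free sheaf of rank $r$ on the polarised abelian
variety $(X,L)$, and let $t\geq0$. If $c_1(F')\cdot L^{n-1}\leq t\,L^n\rk F'$
for every subsheaf $F'$ of $F$, then $h^0(F)\leq r\,E(t)$.
\end{claim}

For each rational $t>0$ there is such a sheaf with $h^0(F)=r\,t^nh^0(L)$
(see 3.5), so only the exponentially small term can be improved.

To state the application, let $X\subset\PP(W)$ be a variety whose affine
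cone $\widehat X$ spans $W$. The `border rank' of $w\in W$ is the least $s$
such that $w$ is a limit of sums of $s$ points of $\widehat X$. A `rank
method' is a non-zero linear map $M$ from $W$ to a space of matrices, of
any size. It shows that the border rank of $w$ is at least
$\rk M(w)/\max_{\widehat X}\rk M$, so its strength is measured by the
`potency'
\[
\Pot(M)=\frac{\max_W\rk M}{\max_{\widehat X}\rk M}.
\]
The classical example occurs when $W=H^0(N^2)^*$ for a line bundle $N$.
Each $w$ then defines a bilinear form on $H^0(N)$, the `catalecticant'
of $N$.

\begin{claim}{Theorem 3}
{\rm (i)} Let $W=V_\lambda$ be a non-trivial irreducible representation of
$G$ and $X\subset\PP(W)$ the closed orbit. Then every rank method $M$
satisfies
\[
\Pot(M)\leq D(\lambda/2).
\]
If $\lambda/2$ is integral, the catalecticant of $L_{\lambda/2}$ attains
this bound. Conversely, if $M$ attains it, then $\lambda/2$ is integral
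and, in suitable bases, $M$ contains this catalecticant as a submatrix.

{\rm (ii)} Let $X$ be an abelian variety embedded by the complete linear
system of $L^d$. Then every rank method has potency at most $E(d/2)$. For
even $d$, the catalecticant of $L^{d/2}$ has potency $(d/2)^nh^0(L)$.
\end{claim}

For example, rank methods have potency at most
$q^{1/8}\binom{q}{p}^{1/2}$ for alternating tensors in $\Wedge^p\CC^q$,
whatever the value of $p$. For spinors of $\mathrm{Spin}(2q)$, written as
sums of pure spinors, the potency is at most $(6q)^{1/16}2^{(q-1)/2}$
(Corollary 3.7). Both bounds are close to $\sqrt{\dim W}$, whereas a
general point has border rank at least $\dim W/(\dim X+1)$. The three
theorems are proved in Section 3.

The Le Potier--Simpson estimate may be found in \cite{Si} and in
\cite{HL}, Section 3.3. It was sharpened by Langer \cite{La}, whose bound,
for $H$ very ample on a variety of dimension $n$, is
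$r H^n\binom{\mu/H^n+f(r)+n}{n}$ with $f(r)$ of order $\log r$. This holds
for all smooth varieties and in any characteristic, but it does not bound
$h^0(F)/r$ independently of $r$. Bounds in terms of rank and slope on the
projective plane have been obtained by Coskun, Huizenga and Raha
\cite{CHR}.

Rank methods were related to vector bundles by Landsberg and Ottaviani
\cite{LO}. For tensors and forms, Efremenko, Garg, Oliveira and Wigderson
\cite{EGOW} bounded the potency to within a factor depending on the degree,
and asked for such results in other settings. Their bounds were refined in
\cite{GMOW}, from which we take the word ``potency''. For any smooth $X$
the potency is at most the generic cactus rank (\cite{Ga}, \cite{Bu}), but
this is seldom known. More recently, Lovitz \cite{Lo} has shown that rank
methods for $q\times q\times q$ tensors cannot prove a lower bound beyond
$2q-1$. In that case $\lambda/2$ is not integral and his bound is better
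than ours. We do not determine the best constant in Theorem 1 or Theorem
3(i) when the weight concerned is not integral.

The proofs work with pairs, consisting of a sheaf and a space of its
sections, and use the stability of the pair in place of that of the sheaf.
A stable pair defines a map to a Grassmannian which can be moved into
balanced position. Such maps were used to estimate the first eigenvalue of
the Laplacian by Bourguignon, Li and Yau \cite{BLY} and, in higher rank, in
\cite{AGL} and \cite{BG}. Those estimates involve only the derivative of
the map, and restrict the number of sections only when the slope is small.
Here we estimate the angles between the images of two arbitrary points.

\section*{2. Definitions and Preliminary Results}

In what follows $X$ is a smooth connected complex projective variety and
$dx$ is a smooth positive probability measure on it. On a flag variety we
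take the measure invariant under a maximal compact subgroup, and on an
abelian variety the one invariant under translations. Compact groups carry
their Haar probability measures. Sheaves are coherent, and Hermitian forms
are linear in the first variable. We shall use the standard fact that
$\log|f|$ is integrable when $f$ is a non-zero real analytic function on a
compact connected manifold.

\para{2.1}
If $F$ is a torsion-free sheaf and $\Lambda\subset H^0(F)$ is a subspace,
we write $F_\Lambda$ for the subsheaf generated by $\Lambda$. It has
positive rank when $\Lambda\neq0$.

\begin{say}{Definition 2.1}
A {\sl generated pair} of {\sl type} $(r,k)$ consists of a torsion-free
sheaf $F$ of rank $r>0$ and a subspace $\Lambda\subset H^0(F)$ of dimension
$k$ with $F_\Lambda=F$. It is {\sl stable} if
\[
\frac{\dim\Lambda'}{\rk F_{\Lambda'}}<\frac kr
\]
for every subspace $0\neq\Lambda'\subsetneq\Lambda$.
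\end{say}

This inequality is the leading term, for large values of the parameter, in
the stability condition for coherent systems or Brill-Noether pairs
(\cite{LP}, \cite{KN}).

\begin{claim}{Lemma 2.1}
If $F$ is torsion-free and $H^0(F)\neq0$, then there is a subspace
$\Lambda\subset H^0(F)$ such that $(F_\Lambda,\Lambda)$ is stable and
$\dim\Lambda/\rk F_\Lambda\geq h^0(F)/\rk F$.
\end{claim}

\begin{say}{Proof}
Among the non-zero subspaces which maximise $\dim\Lambda/\rk F_\Lambda$,
take one of least dimension.
\end{say}

\para{2.2}
Let $(F,\Lambda)$ be a generated pair of type $(r,k)$ and put
$V=\Lambda^*$. Let $X^\circ$ be the dense open set on which $F$ is locally
free. For $x\in X^\circ$, the dual of the fibre of $F$ at $x$ is an
$r$-dimensional subspace $S(x)\subset V$. We write $s(x)$ for a generator
of the line $\Wedge^rS(x)\subset\Wedge^rV$. The natural map
$\Wedge^r\Lambda\to H^0(\det F)$ is a section of $\Wedge^rV\otimes\det F$
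over the whole of $X$, and it spans this line at each point of $X^\circ$.
We call it the `Pl\"ucker section'. Its existence shows that $c_1(F)$ is
effective.

Given a Hermitian metric on $V$, let $\Pi(x)$ be the orthogonal projection
onto $S(x)$. The metric is `balanced' if
\[
\int_X\Pi(x)\,dx=\frac rk\,1_V.
\]
The next lemma is an instance of the Kempf--Ness theorem \cite{KeN}; for
vector bundles see Wang \cite{Wa}. We give the proof because $F$ need not
be locally free.

\begin{claim}{Lemma 2.2}
Every stable pair has a balanced metric.
\end{claim}

\begin{say}{Proof}
Start with any metric and, for $g\in SL(V)$, put
\[
\Psi(g)=\int_X\log\frac{\|g\,s(x)\|}{\|s(x)\|}\,dx.
\]
This is a smooth function, since the integrand extends to a smooth function
on $SL(V)\times\PP(\Wedge^rV)$.

Let $A\neq0$ be Hermitian of trace zero, with eigenvalues
$a_1\geq\dots\geq a_k$. Let $s_I$ be the Pl\"ucker coordinates for a
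corresponding orthonormal eigenbasis, and put $a_I=\sum_{i\in I}a_i$. Then
$\|e^{tA}s\|^2=\sum_Ie^{2ta_I}|s_I|^2$. Hence $\Psi(e^{tA})$ is convex in
$t$ and, by dominated convergence,
\[
\lim_{t\to\infty}\frac{\Psi(e^{tA})}{t}=\int_X\max\{a_I:s_I(x)\neq0\}\,dx.
\]
Let $r_j$ be the rank of the subsheaf generated by the first $j$ elements
of the dual basis of $\Lambda$. For $I=\{j:r_j>r_{j-1}\}$, the coordinate
$s_I$ is non-zero almost everywhere. Stability gives $r_j>jr/k$ for
$0<j<k$, so
\[
a_I=\sum_{j<k}(a_j-a_{j+1})\,r_j+a_kr>\frac rk\sum_ja_j=0.
\]
Thus the limit is positive.

As $t>0$ increases, the open sets $\{A:\|A\|=1,\ \Psi(e^{tA})>0\}$
increase, by convexity, and they exhaust the unit sphere. By compactness
$\Psi(e^A)>0=\Psi(1)$ whenever $\|A\|$ is large enough. Using the polar
decomposition, we see that $\Psi$ has a minimum at some $g$. If we replace
the metric by $v\mapsto\|gv\|$, the minimum moves to $1$. Differentiating
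there gives $\int\tr(A\,\Pi(x))\,dx=0$ for all Hermitian $A$ of trace zero.
Hence $\int\Pi(x)\,dx$ is a scalar, and its trace is $r$.
\end{say}

\para{2.3}
For $x,y\in X^\circ$ we define
\[
\delta(x,y)=\frac{|\ip{s(x)}{s(y)}|^2}{\|s(x)\|^2\,\|s(y)\|^2}.
\]
By choosing orthonormal bases of $S(x)$ and $S(y)$, one sees that this is
the determinant of the positive semi-definite operator
$\Pi(x)\Pi(y)\Pi(x)$ on $S(x)$.

\begin{claim}{Lemma 2.3}
For a generated pair of type $(r,k)$ with a balanced metric,
\[
\frac rk\geq\int_X\int_X\delta(x,y)^{1/r}\,dx\,dy.
\]
If the pair is stable and $r>1$, then the inequality is strict.
\end{claim}

\begin{say}{Proof}
The inequality of arithmetic and geometric means gives
$\tr\Pi(x)\Pi(y)\geq r\,\delta(x,y)^{1/r}$. The integral of the left hand
side is $\tr\bigl(\int\Pi\bigr)^2=r^2/k$, which proves the first statement.

Suppose that equality holds. By continuity, $\Pi(x)\Pi(y)\Pi(x)$ is then a
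scalar on $S(x)$ for all $x,y\in X^\circ$. Fix $x$ and an orthonormal basis
$e_1,\dots,e_r$ of $S(x)$. For $y$ in a small ball about $x$, the space
$S(y)$ is the graph of a linear map $Z(y):S(x)\to S(x)^\perp$, which
depends holomorphically on $y$. On $S(x)$ we have
\[
\Pi(x)\Pi(y)\Pi(x)=\bigl(1+Z(y)^*Z(y)\bigr)^{-1}.
\]
As this is a scalar, the vectors $\sigma_i(y)=e_i+Z(y)e_i$ form an
orthogonal basis of $S(y)$.

For $i\neq j$, the function $\ip{\sigma_i(y)}{\sigma_j(y')}$ is holomorphic
in $y$, antiholomorphic in $y'$ and zero when $y=y'$. It is therefore
identically zero. So the spaces $V_i$, spanned by the $\sigma_i(y)$ as $y$
varies, are mutually orthogonal. They span $V$, because no non-zero section
of $F$ vanishes on the ball. Thus $\Lambda=\bigoplus V_i^*$, and each
$V_i^*$ generates a subsheaf of rank one. One of them has dimension at
least $k/r$, which contradicts stability if $r>1$.
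\end{say}

\para{2.4}
For the rest of this section let $X=G/P$, with base point $o$. Choose a
maximal torus and a Borel subgroup $B$ containing it, with $B\subset P$.
Choose a maximal compact subgroup $K$ of $G$ which contains the compact
part $T$ of this torus. We identify $\Pic(X)$ with the lattice of
characters of $P$. For a dominant $\lambda$ in this lattice, $V_\lambda$ is
the irreducible representation of highest weight $\lambda$, with a
$K$-invariant metric and a unit highest weight vector $v_\lambda$. The line
bundle $L_\lambda$ is dual to the one whose fibre at $go$ is
$\CC\,gv_\lambda$. By the Borel--Weil--Bott theorem, the effective classes
and the nef classes are both just the dominant ones,
$H^0(L_\lambda)=V_\lambda^*$ has dimension $D(\lambda)$, and
$H^1(\cO_X)=0$.

On the nef cone, $\log D$ is a sum of logarithms of positive affine
functions, whose linear parts are non-negative there and span the dual of
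$\Pic(X)_\RR$. Hence $\log D$ is strictly concave, and
$D(\nu+\nu')>D(\nu)$ when $\nu,\nu'$ are nef and $\nu'\neq0$. It follows
that the class $\lambda$ of Theorem 1 is unique and has degree exactly
$\mu$.

Conversely, given a nef class $\lambda$, the derivative of $\log D$ at
$\lambda$ is a degree,
\[
\deg\nu=\sum_{\alpha>0}\frac{\ip{\nu}{\alpha^\vee}}{\ip{\lambda+\rho}{\alpha^\vee}}.
\]
By concavity, $\lambda$ maximises $D$ subject to $\deg\nu\leq\deg\lambda$.
On $G/B$ the top self-intersection of a class $H$ is proportional to
$\prod_{\alpha>0}\ip{H}{\alpha^\vee}$, so this degree is proportional to
the one given by the polarisation $H=\lambda+\rho$.

\para{2.5}
For $\lambda$ dominant and integral and $g\in K$, put
\[
\psi_\lambda(g)=|\ip{gv_\lambda}{v_\lambda}|^2.
\]
This function is at most $1$ and is positive almost everywhere. The
following is a form of the Gindikin--Karpelevich formula.

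\begin{claim}{Lemma 2.5}
For every real $z>0$ we have $\int_K\psi_\lambda(g)^z\,dg=1/D(z\lambda)$.
\end{claim}

\begin{say}{Proof}
If $z$ is a positive integer, then $v_\lambda^{\otimes z}$ generates a copy
of $V_{z\lambda}$, so $\psi_\lambda^z=\psi_{z\lambda}$ and the formula is
Schur's orthogonality relation. Now let $N$ be the number of positive
roots. The function
\[
(1+z)^{-N}\Bigl(D(z\lambda)\int_K\psi_\lambda(g)^z\,dg-1\Bigr)
\]
is bounded and holomorphic for $\Re z>0$, and vanishes at the positive
integers. These zeros violate the Blaschke condition, so the function is
identically zero.
\end{say}

\para{2.6}
We shall also need the fact that the Mahler measure of a polynomial is at
least the modulus of its constant term, in the following form.

\begin{claim}{Lemma 2.6}
For $\ell\in V_\lambda^*$ and $g\in K$,
\[
\int_T\log|\ell(\tau gv_\lambda)|^2\,d\tau
\geq\log|\ell(v_\lambda)|^2+\log\psi_\lambda(g).
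\]
\end{claim}

\begin{say}{Proof}
Write $gv_\lambda$ as a sum of weight vectors. The component of weight
$\lambda$ is $\ip{gv_\lambda}{v_\lambda}v_\lambda$, and every other weight
is obtained from $\lambda$ by subtracting a sum of simple roots. If these
roots are $\alpha_1,\dots,\alpha_l$, it follows that
\[
\ell(\tau gv_\lambda)=\tau^\lambda f(\tau^{-\alpha_1},\dots,\tau^{-\alpha_l}),
\]
where $f$ is a polynomial with
$f(0)=\ip{gv_\lambda}{v_\lambda}\,\ell(v_\lambda)$. The characters
$\tau^{-\alpha_i}$ map $T$ onto $(S^1)^l$. Since $\log|f|$ is
plurisubharmonic or identically $-\infty$, its mean over $(S^1)^l$ is at
least $\log|f(0)|$.
\end{say}

\section*{3. Proof of the Bounds}

By Lemma 2.3, a lower bound for $\delta$ gives an upper bound for $k/r$.
There is no useful pointwise bound, since $\delta$ may vanish. However, the
mean of $\log\delta$ over an orbit in $X\times X$ can be bounded in terms
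of $c_1(F)$ alone (Propositions 3.1 and 3.4). This bounds the number of
sections in a stable pair (Theorems 3.2 and 3.5), and Theorems 1 and 2
follow by Lemma 2.1. For Theorem 3 we extract from any rank method two
stable pairs whose first Chern classes cannot both be large (Proposition
3.6).

\para{3.1}
Let $X=G/P$ and let $(F,\Lambda)$ be a generated pair of type $(r,k)$. Its
class $\xi=c_1(F)$ is effective and hence dominant.

\begin{claim}{Proposition 3.1}
For any Hermitian metric on $V$ and any $g\in K$,
\[
\int_K\log\delta(ho,hgo)\,dh\geq\log\psi_\xi(g).
\]
\end{claim}

\begin{say}{Proof}
Write $v=v_\xi$. Since $H^0(\det F)=V_\xi^*$, the Pl\"ucker section is a
linear map $\Phi:V_\xi\to\Wedge^rV$, and we may take $s(ho)=\Phi(hv)$
whenever $ho\in X^\circ$. The integral
\[
J=\int_K\log\|\Phi(hv)\|^2\,dh
\]
is finite, and is unchanged when $hv$ is replaced by $hgv$. We must
therefore show that
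\[
\int_K\log|\ip{\Phi(hgv)}{\Phi(hv)}|^2\,dh\geq2J+\log\psi_\xi(g).
\]
In the left hand side, replace $h$ by $h\tau$ and average over $\tau\in T$.
The integrand is bounded above, so we may exchange the integrals. As
$\tau v$ is a multiple of $v$ by a number of modulus one, the left hand
side becomes
\[
\int_K\int_T\log|\ell_h(\tau gv)|^2\,d\tau\,dh,
\qquad\hbox{where}\quad \ell_h(u)=\ip{\Phi(hu)}{\Phi(hv)}.
\]
Since $\ell_h(v)=\|\Phi(hv)\|^2$, Lemma 2.6 shows that the inner integral
is at least $2\log\|\Phi(hv)\|^2+\log\psi_\xi(g)$. Integrating over $h$
gives the result.
\end{say}

\para{3.2}
We can now prove the inequality for pairs on a flag variety. It involves no
choice of polarisation.

\begin{claim}{Theorem 3.2}
Let $(F,\Lambda)$ be a stable pair of type $(r,k)$ on $G/P$. Then
\[
\frac kr\leq D\Bigl(\frac{c_1(F)}{r}\Bigr),
\]
with equality if and only if $F$ is a line bundle and $\Lambda=H^0(F)$.
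\end{claim}

\begin{say}{Proof}
Choose a balanced metric, by Lemma 2.2. The map $(h,g)\mapsto(ho,hgo)$
takes Haar measure on $K\times K$ to $dx\,dy$. We apply in turn Lemma 2.3,
Jensen's inequality, Proposition 3.1 and Lemma 2.5, to obtain
\begin{align*}
\frac rk&\geq\int_K\int_K\delta(ho,hgo)^{1/r}\,dh\,dg\\
&\geq\int_K\exp\Bigl(\frac1r\int_K\log\delta(ho,hgo)\,dh\Bigr)dg\\
&\geq\int_K\psi_\xi(g)^{1/r}\,dg=\frac1{D(\xi/r)}.
\end{align*}
If equality holds, then $r=1$ by Lemma 2.3. In that case
$F\subset\det F=L_\xi$ and $k=h^0(L_\xi)$. Thus $\Lambda=H^0(L_\xi)$, and
this generates $L_\xi$. The converse is clear.
\end{say}

For the inequality itself we used stability only to find a balanced metric.
When the pair is homogeneous such a metric is at hand, and we obtain a
lower bound for the dimension of, for instance, any Demazure module.

\begin{claim}{Corollary 3.2}
Let $V$ be an irreducible representation of $G$ and $S\neq0$ a
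$B$-invariant subspace. If $\nu$ is the mean of the weights of $S$, counted
with multiplicity, then $\dim V\leq D(\nu)\dim S$.
\end{claim}

\begin{say}{Proof}
Let $F$ be the dual of the bundle $G\times_BS$ on $G/B$. Then $(F,V^*)$ is
a generated pair with $c_1(F)/\rk F=\nu$. A $K$-invariant metric on $V$ is
balanced, by Schur's lemma.
\end{say}

\para{3.3}
We now pass from pairs to sheaves.

\begin{say}{Proof of Theorem 1}
We may assume that $H^0(F)\neq0$. Let $(F',\Lambda)$ be a stable pair as in
Lemma 2.1. The class $\nu=c_1(F')/\rk F'$ is nef and has degree at most
$\mu$. By Theorem 3.2,
\[
\frac{h^0(F)}{r}\leq\frac{\dim\Lambda}{\rk F'}\leq D(\nu)\leq D(\lambda).
\]

Suppose that equality holds throughout. Then $F'$ is a line bundle and
$\nu=\lambda$, so $\lambda$ is integral and $F'\cong L_\lambda$ has degree
$\mu$. Let $F''$ be the saturation of $F'$ in $F$. The class
$c_1(F'')-\lambda$ is effective and has degree at most zero, so it is zero.
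The inclusion $F'\subset(F'')^{**}$ is then an isomorphism, and so
$F''=F'$.

If $r=1$ we are done. Otherwise $F/F'$ is torsion-free of rank $r-1$, and
its non-zero subsheaves have slope at most $\mu$, because $F'$ has slope
exactly $\mu$. It has at least $(r-1)D(\lambda)$ independent sections. By
induction on the rank it is isomorphic to $L_\lambda^{\oplus(r-1)}$, and
the extension splits since $H^1(\cO_X)=0$. Conversely,
$L_\lambda^{\oplus r}$ is semistable of slope $\mu$ and has $rD(\lambda)$
independent sections.
\end{say}

\para{3.4}
Now let $X=\CC^n/\Gamma$ be an abelian variety. Let $(F,\Lambda)$ be a
generated pair of type $(r,k)$, and let $Q$ be the Hermitian form of the
line bundle $\det F$.

\begin{claim}{Proposition 3.4}
For any Hermitian metric on $V$ and any $v\in\CC^n$,
\[
\int_X\log\delta(z+v,z)\,dz\geq-\pi Q(v,v).
\]
\end{claim}

\begin{say}{Proof}
By the Appell--Humbert theorem (\cite{BL}, Chapters 2 and 3), the Pl\"ucker
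section is a non-zero entire function $\theta:\CC^n\to\Wedge^rV$ such that,
for $\gamma\in\Gamma$,
\[
\theta(z+\gamma)=\chi(\gamma)\,e^{\pi Q(z,\gamma)+\frac\pi2Q(\gamma,\gamma)}\,\theta(z),
\qquad|\chi(\gamma)|=1.
\]
The function $\Theta(z,w)=\ip{\theta(z)}{\theta(w)}\,e^{-\pi Q(z,w)}$ is
holomorphic in $z$ and antiholomorphic in $w$. It is unchanged when the
same period is added to both variables, and
\[
\delta(z,w)=\frac{|\Theta(z,w)|^2}{\Theta(z,z)\,\Theta(w,w)}\,e^{-\pi Q(z-w,z-w)}.
\]
For $\zeta\in\CC$, put
\[
\phi(\zeta)=\int_X\log|\Theta(z+\zeta v,\,z-\bar\zeta v)|^2\,dz.
\]
Then $\phi(0)=2\int_X\log\Theta(z,z)\,dz$ is finite, and the proposition is
the statement that $\phi(\frac12)\geq\phi(0)$.

We argue as for the convexity of Ronkin's function. For each $z$ the
integrand is the logarithm of the modulus of an entire function of $\zeta$,
and it is bounded above, uniformly in $z$, on compact sets. Hence $\phi$ is
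subharmonic. If $\zeta=a+ib$, the two arguments of $\Theta$ are
$(z+ibv)\pm av$, so $\phi$ depends only on $a$. It is therefore a convex
function of $a$. It is also even, because $|\Theta(z,w)|=|\Theta(w,z)|$.
Thus its minimum is at $0$.
\end{say}

\para{3.5}
With $L$ and $E$ as in the Introduction, the analogue of Theorem 3.2 is the
following.

\begin{claim}{Theorem 3.5}
Let $(F,\Lambda)$ be a stable pair of type $(r,k)$ on the abelian variety
$X$, and define $t$ by $c_1(F)\cdot L^{n-1}=t\,r\,L^n$. Then
$k/r\leq E(t)$.
\end{claim}

\begin{say}{Proof}
Note that $t\geq0$, as $c_1(F)$ is effective. Choose coordinates in which
the Hermitian form of $L$ is the standard one. Then $X$ has Lebesgue volume
$L^n/n!=h^0(L)$ and $Q$ has trace $nrt$. In particular, the mean of
$Q(v,v)/r$ over a sphere centred at $0$ is $t|v|^2$. The ball
$\Omega=\{v:|v|^2<m/4\}$ maps injectively to $X$.

Choose a balanced metric. Lemma 2.3, Jensen's inequality and Proposition
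3.4 give
\[
\frac rk\geq\frac1{h^0(L)}\int_\Omega\int_X\delta(z+v,z)^{1/r}\,dz\,dv
\geq\frac1{h^0(L)}\int_\Omega e^{-\pi Q(v,v)/r}\,dv,
\]
where $dv$ is Lebesgue measure. By Jensen's inequality on each sphere, the
last integral is at least $\int_\Omega e^{-\pi t|v|^2}dv$. The substitution
$u=\pi|v|^2$ shows that this equals $h^0(L)/E(t)$.
\end{say}

Since $E$ is increasing, Theorem 2 follows at once from Lemma 2.1 and
Theorem 3.5.

To see that its main term is best possible, write a positive rational
number as $t=a/b^2$ with $a,b$ positive integers. Let $F$ be the direct
image of $L^a$ under multiplication by $b$. This bundle has rank $b^{2n}$
and $a^nh^0(L)$ independent sections. Its pull-back under the same map is a
direct sum of translates of $L^a$. Hence $F$ is semistable and
$c_1(F)/\rk F$ is numerically equivalent to $tL$.

\para{3.6}
We turn to rank methods. Let $X$ be any smooth projective variety, embedded
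by the complete linear system of a line bundle $\cO_X(1)$, so that
$W=H^0(\cO_X(1))^*$. We regard a rank method $M$ as a linear family of
bilinear forms on a product $U_1\times U_2$, or equivalently as a map
$U_1\otimes U_2\to H^0(\cO_X(1))$.

\begin{claim}{Proposition 3.6}
For any rank method $M$ there are subspaces $\Lambda_i\subset U_i$ and
stable pairs $(F_i,\Lambda_i)$, for $i=1,2$, of the same type $(r,k)$, such
that

{\rm (i)} $k/r\geq\Pot(M)$;

{\rm (ii)} the restriction of $M$ to $\Lambda_1\otimes\Lambda_2$ is induced
by a generically perfect pairing $F_1\otimes F_2\to\cO_X(1)$;

{\rm (iii)} the class $r\,c_1(\cO_X(1))-c_1(F_1)-c_1(F_2)$ is effective.
\end{claim}

\begin{say}{Proof}
Choose $w\in W$ for which $M(w)$ has the largest rank. Consider all pairs
of non-zero subspaces $\Lambda_i\subset U_i$ between which $M(w)$ is a
perfect pairing. For each of these, let $k$ be their common dimension and
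$r$ the largest rank of $M(x)$ on $\Lambda_1\times\Lambda_2$ for
$x\in\widehat X$. Then $r>0$, because $\widehat X$ spans $W$. Choose the
subspaces so that $k/r$ is as large as possible and, subject to this, $k$
is as small as possible. One of the candidates has $k=\rk M(w)$, so (i)
holds.

Let $F_1$ and $F_2$ be the images of the maps
\[
\Lambda_1\otimes\cO_X\to\Lambda_2^*\otimes\cO_X(1),\qquad
\Lambda_2\otimes\cO_X\to\Lambda_1^*\otimes\cO_X(1)
\]
given by $M$. They are torsion-free of rank $r$. An element of $\Lambda_i$
which gives the zero section of $F_i$ lies in the kernel of the restriction
of $M(w)$, and is therefore zero. Thus the $(F_i,\Lambda_i)$ are generated
pairs of type $(r,k)$, and (ii) holds by construction. The pairing gives an
injection $F_1\to F_2^*(1)$, whose determinant yields (iii).

Finally, let $0\neq\Lambda'\subsetneq\Lambda_1$, and choose
$\Lambda''\subset\Lambda_2$ perfectly paired with $\Lambda'$ by $M(w)$. The
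generic rank $r'$ of $M(x)$ on $\Lambda'\times\Lambda''$, for
$x\in\widehat X$, is at most the rank of the subsheaf of $F_1$ generated by
$\Lambda'$. By our choice of subspaces, $\dim\Lambda'/r'<k/r$. Hence
$(F_1,\Lambda_1)$ is stable, and by symmetry so is $(F_2,\Lambda_2)$.
\end{say}

\begin{say}{Proof of Theorem 3}
At a point of $\widehat X$, the catalecticant of $N$ is the square of an
evaluation functional on $H^0(N)$. These functionals span $H^0(N)^*$, and
the sum of the squares of a basis is non-degenerate. So the catalecticant
has potency $h^0(N)$. This gives the lower bounds in both parts.

Now let $M$ be any rank method and apply Proposition 3.6. In case (i) we
have $X=G/P$ and $\cO_X(1)=L_\lambda$. The classes $\nu_i=c_1(F_i)/r$ are
nef, and so is $\lambda-\nu_1-\nu_2$. By Theorem 3.2 and the properties of
$D$ in 2.4,
\[
\Pot(M)\leq\frac kr\leq\sqrt{D(\nu_1)D(\nu_2)}
\leq D\Bigl(\frac{\nu_1+\nu_2}{2}\Bigr)\leq D\Bigl(\frac\lambda2\Bigr).
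\]
If equality holds throughout, then each $F_i$ is a line bundle with
$\Lambda_i=H^0(F_i)$, and $\nu_1=\nu_2=\lambda/2$. The pairing
$F_1\otimes F_2\to L_\lambda$ is then an isomorphism, so the restriction of
$M$ to $\Lambda_1\otimes\Lambda_2$ is the catalecticant of $L_{\lambda/2}$.

In case (ii), let $t_1,t_2$ be the numbers attached to $F_1,F_2$ in Theorem
3.5. By Proposition 3.6(iii) we have $t_1+t_2\leq d$. Hence
$\Pot(M)\leq k/r\leq E(\min(t_1,t_2))\leq E(d/2)$.
\end{say}

\para{3.7}
It remains to evaluate the bound in the two examples of the Introduction.

\begin{claim}{Corollary 3.7}
{\rm (i)} For the Grassmannian in $\PP(\Wedge^p\CC^q)$, with $0<p<q$, every
rank method has potency at most $q^{1/8}\binom qp^{1/2}$.

{\rm (ii)} For the variety of pure spinors in a half-spin representation of
$\mathrm{Spin}(2q)$, with $q\geq3$, every rank method has potency at most
$(6q)^{1/16}\,2^{(q-1)/2}$.
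\end{claim}

\begin{say}{Proof}
In both cases $\ip{\lambda}{\alpha^\vee}$ is $0$ or $1$ for every positive
root $\alpha$. Let $n_j$ be the number of positive roots with
$\ip{\lambda}{\alpha^\vee}=1$ and $\ip{\rho}{\alpha^\vee}=j$. Then
\[
\frac{D(\lambda/2)^2}{D(\lambda)}
=\prod_j\Bigl(1+\frac1{4j(j+1)}\Bigr)^{n_j}
\leq\exp\sum_j\frac{n_j}{4j(j+1)}.
\]
In case (i) these roots are indexed by pairs $1\leq a\leq p<b\leq q$, with
$j=b-a$. So $n_j\leq j$ and $j\leq q-1$, and the sum is at most
$\frac14\log q$. In case (ii) they are indexed by pairs
$0\leq a<b\leq q-1$, with $j=a+b$. So $n_j\leq(j+1)/2$ and $j\leq2q-3$, and
the sum is at most $\frac18(1+\log2q)\leq\frac18\log6q$. Since $D(\lambda)$
is $\binom qp$ and $2^{q-1}$ respectively, the result follows from Theorem
3(i).
\end{say}

\end{document}
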